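# Information shared by coupled chaotic circuits at a finite data rate: an exact law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The difference $\lambda_1-\lambda_2$ of the two largest Lyapunov exponents has been proposed as an upper bound for the mutual information rate between two elements of a chaotic network. We replace this bound by an exact law. Let two signals be digitized with resolution $\delta$ once every $T$ time units, with $T\to\infty$ at a fixed data rate $b=\log(1/\delta)/T$. We prove that Shannon's mutual information rate between the two records tends to $2\min(b,h)-\min(2b,h)$, where $h$ is the Kolmogorov-Sinai entropy. This holds for every $b$ if the signals are sampled alternately, and outside an explicit window if they are sampled simultaneously. We assume Pesin's formula, simple positive exponents, and a general-position condition on the signals. We verify the last condition for the capacitor voltages of Chua's circuits coupled along any connected graph, for almost all component values. With two positive exponents, the proposed bound holds exactly when $b\le\lambda_1$, and it is an equality at $b=\lambda_1$. A fall in $h$, as when synchronization sets in, raises the information rate if $b<h<2b$ and lowers it if $h<b$.

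## 1 Introduction

If one element of a chaotic network is recorded, how much does the record reveal, per unit time, about the record of another element? Shannon's mutual information rate (MIR) measures this, but it is defined through the probabilities of arbitrarily long words. One would like to obtain it from dynamical invariants instead.

In Refs. [1,2], Baptista and Kurths proposed to bound the MIR by a difference of conditional Lyapunov exponents. In Ref. [3], Baptista, Garcia, Dana and Kurths wrote this bound, for two coupled Chua's circuits, as

$$I\le\lambda_1-\lambda_2 .\tag{1}$$

They found that its right-hand side grows as the circuits synchronize, and they suggested an extension to large networks.

The closest later work is Ref. [4]. There, two scalar signals are measured with resolution $\delta$ once every $T=\log(1/\delta)/\lambda_1$ time units. Successive samples are treated as independent, and Eq. (1) is derived by following the spreading of a small box. Equation (1) has since been used as the information capacity between any two nodes of a network [5,6]. These derivations are heuristic, and we know of no proof of Eq. (1) for Shannon's MIR.

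The purpose of this work is to calculate that MIR exactly, in the regime of Ref. [4], but with the ratio $b=\log(1/\delta)/T$ left free. The result is

$$I\to\Phi(b)=2\min(b,h)-\min(2b,h)=\begin{cases}0,& b\le h/2,\\ 2b-h,& h/2\le b\le h,\\ h,& b\ge h.\end{cases}\tag{2}$$

For $h=\lambda_1+\lambda_2$, the right-hand side of Eq. (1) is the single value $\Phi(\lambda_1)$. No independence or mixing is assumed, and the signals are fixed observables, such as the voltages measured in Ref. [3].

Several earlier ideas are related to ours. The entropy of a digitized signal is the $(\varepsilon,\tau)$-entropy reviewed in Ref. [7]. Fraser argued that the redundancy of a scalar series falls linearly with the sampling time, with slope $h$ [8]. Casdagli et al. derived scaling laws for the amplification of errors in delay reconstructions [9]. Data-rate theorems show that a chaotic orbit can be tracked through a channel whose capacity exceeds its entropy, if a suitable encoder is used [10,11]. Here there is no encoder, only a uniform quantizer. The value $I=h$ at very high data rates is what Takens' theorem [12] would lead one to expect.

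We describe the setup in Sec. 2 and prove Eq. (2) in Sec. 3. Its consequences for synchronization are given in Sec. 4. In Sec. 5 we apply it to the circuits of Ref. [3] and to networks with arbitrary connected topology.

## 2 Network and measurement setups

### 2.1 Network

Our main example consists of Chua's circuits joined by resistors,

$$\begin{aligned}
\dot x_i&=\tau_i\alpha_i\Big[y_i-x_i-f_i(x_i)+R_i\sum_j g_{ij}(x_j-x_i)\Big],\\
\dot y_i&=\tau_i(x_i-y_i+z_i),\qquad \dot z_i=-\tau_i(\beta_iy_i+\gamma_iz_i).
\end{aligned}\tag{3}$$

The function $f_i$ is continuous and odd, with slope $a_i^{\rm in}$ for $|x_i|<1$ and slope $a_i^{\rm out}$ for $|x_i|>1$. The conductances $g_{ij}=g_{ji}$ are positive on the edges of a graph and zero otherwise. The pair of Ref. [3] has $g_{12}=1/R_C$.

The theory applies to any $C^{1+\nu}$ diffeomorphism $F$ of a $d$-dimensional torus, $0<\nu\le1$, with an ergodic invariant probability $\mu$ of entropy $h$. This includes time-one maps of flows with a bounded attractor, since their restriction to a large ball extends to a diffeomorphism of a larger torus. A measure that is ergodic for a flow is ergodic for its time-one map for all but countably many choices of the time unit [13].

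### 2.2 Measurement

A *probe* is a $C^{1+\nu}$ function $\phi$ of the state, with $q=1$ or $q=2$ components. Its *reading* at the integer time $t$, with resolution $\delta$, is $\lfloor\phi(F^tX)/\delta\rfloor$, taken componentwise. The state $X$ has law $\mu$. For a periodic schedule of readings, the entropy per unit time of the record is

$$\mathcal H=\lim_{L\to\infty}\frac1L\,H(\text{readings made in }[0,L]).$$

Let two scalar probes $\phi$ and $\psi$ each be read once every $T$ time units with resolution $\delta$. The sampling is *simultaneous* if both are read at the multiples of $T$. It is *alternate* if $T$ is even and the readings of $\psi$ are delayed by $T/2$. Shannon's MIR between the two records is

$$I=\mathcal H_\phi+\mathcal H_\psi-\mathcal H_{\phi\psi}.\tag{4}$$

### 2.3 Assumptions

**(A1)** The positive Lyapunov exponents $\lambda_1>\dots>\lambda_m>0$, with $m\ge1$, are simple.

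We denote their Oseledets lines by $E_1,\dots,E_m$, and the sum of all other Oseledets spaces by $E_{m+1}$. We set $\lambda_i=0$ for $i>m$, and

$$\Lambda_o=\lambda_1+\lambda_3+\cdots,\qquad \Lambda_e=\lambda_2+\lambda_4+\cdots,\qquad \Lambda=\Lambda_o+\Lambda_e .$$

Note that $0<\Lambda_o-\Lambda_e\le\lambda_1$.

**(A2)** Pesin's formula $h=\Lambda$ holds. This is the case for SRB measures [14], and it is also taken for granted in Ref. [3].

A probe with $q$ components is in *general position* if, $\mu$-almost everywhere, its derivative is injective on every sum of at most $q$ of the lines $E_1,\dots,E_m$.

**(A3)** The probes $\phi$ and $\psi$ are in general position. For simultaneous sampling, so is the pair $(\phi,\psi)$.

## 3 Mutual information rate, Lyapunov exponents and data rate

We write $u^+=\max(u,0)$.

**Theorem 1.** *Assume (A1)–(A3), and let $T\to\infty$ with $\log(1/\delta)/T\to b\in(0,\infty)$.*

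*(i) Both $\mathcal H_\phi$ and $\mathcal H_\psi$ tend to $\min(b,h)$.*

*(ii) With alternate sampling, $I\to\Phi(b)$ for every $b$.*

*(iii) With simultaneous sampling, $I\to\Phi(b)$ if $b\le\Lambda_e$ or $b\ge\Lambda_o$. In the window $\Lambda_e<b<\Lambda_o$,*

$$\Phi(b)\le\liminf I\le\limsup I\le b-\Lambda_e .\tag{5}$$

Section 3.4 shows that the window cannot be removed. Substituting into these formulas settles the status of Eq. (1).

**Corollary.** *With either kind of sampling:*

- *If $b\le\lambda_1$, then $\limsup I\le(b-\lambda_2)^+\le\lambda_1-\lambda_2$.*
- *If $m\le2$ and $b=\lambda_1$, then $I\to\lambda_1-\lambda_2$.*
- *If $m\ge2$ and $b>\lambda_1+\frac12(\lambda_3+\dots+\lambda_m)$, then $\liminf I>\lambda_1-\lambda_2$.*

The proof uses two standard facts.

**(F1)** There is a measurable partition $\xi$ such that $F^{-1}\xi$ refines $\xi$ and $H(F^{-1}\xi\,|\,\xi)=h$. For almost every $X$, the atom $\xi(X)$ is a bounded piece of the unstable manifold of $X$ and contains a neighborhood of $X$ in that manifold. See Refs. [14,15], and Ref. [16] for $C^{1+\nu}$ maps. Consequently there are measurable functions $K<\infty$ and $r>0$ such that, for all $X'\in\xi(X)$,

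$$|F^tX'-F^tX|\le K(X)\,e^{-\lambda_m|t|/2}\qquad(t\le0),\tag{6}$$

and $X'\in(F^{-1}\xi)(X)$ whenever $|X'-X|<r(X)$.

**(F2)** For each $\eta>0$ there are measurable Lyapunov norms $\|\cdot\|$ and a function $\ell\ge1$ with the following properties [17].

- We have $\|v\|=\max_{i\le m+1}\|v^i\|$, where $v^i$ is the component of $v$ in $E_i$.
- At $X$, this norm agrees with the Euclidean one up to the factor $\ell(X)$, and $\ell(F^{\pm1}X)\le e^\eta\ell(X)$.
- On $E_i$, the derivative $DF$ multiplies norms by at most $e^{\lambda_i+\eta}$ and, if $i\le m$, by at least $e^{\lambda_i-\eta}$.

### 3.1 From locating the state to entropy

Consider a periodic schedule. Shift a given time to $0$, and let $Z$ be a finite collection of earlier readings. We say that this time is *$\zeta$-located* if $Z$ can be chosen so that, for $X$ in a set of measure at least $1-\zeta$, every $X'\in\xi(X)$ with $Z(X')=Z(X)$ satisfies $|X'-X|<\zeta$.

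**Lemma 1.** *For every $\varepsilon>0$ there is $\zeta>0$, independent of the schedule, with the following property. If a fraction at least $1-\varepsilon$ of the times in a period are $\zeta$-located, then $\mathcal H\ge(1-\varepsilon)(h-\varepsilon)$.*

*Proof.* Put $\xi_t=F^{-t}\xi$, and let $\mathcal Y$ be the record on $[0,L]$. The partitions $\xi_t$ increase with $t$, so the chain rule gives

$$H(\mathcal Y)\ge H(\xi_L|\xi_0)-H(\xi_L|\xi_0\vee\mathcal Y)=\sum_{t=0}^{L-1}\big[h-H(\xi_{t+1}|\xi_t\vee\mathcal Y)\big].$$

Every term is nonnegative. By invariance of $\mu$, it suffices to show that $H(\xi_1|\xi_0\vee Z)\le\varepsilon$ when time $0$ is $\zeta$-located.

Let $p$ and $p_Z$ be the conditional probabilities of the atom $\xi_1(X)$ given $\xi_0$ and given $\xi_0\vee Z$. By (F1), $p_Z=1$ outside a set $S$ with $\mu(S)\le\zeta+\mu\{r<\zeta\}$. Summing over the atoms of $\xi_1$ shows that $\int p/p_Z\,d\mu\le1$. Jensen's inequality then gives

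$$H(\xi_1|\xi_0\vee Z)=\int_S\Big(\log\frac1p+\log\frac p{p_Z}\Big)d\mu\le\int_S\log\frac1p\,d\mu+\mu(S)\log\frac1{\mu(S)} .$$

Since $\log(1/p)$ is integrable, the right-hand side tends to zero with $\zeta$, uniformly in $Z$. ∎

### 3.2 Separations that escape a reading

Two orbits can be far apart on the scale $\delta$ and still give the same reading. For this to happen, different Oseledets components of their separation must cancel in the probe. They must then have comparable sizes, and because they grow at different rates, this can occur only a few times. The count resembles Descartes' rule of signs for exponential sums. The next lemma establishes it for the nonlinear dynamics.

**Lemma 2.** *Assume (A1). Fix $A,\varepsilon,\omega>0$, an integer $J$, and finitely many probes in general position. Consider at most $J$ readings, at times $t_j\in[-AT,-\varepsilon T]$ that are at least $\varepsilon T$ apart. Let reading $j$ have $q_j$ components and resolution $\delta_j$.*

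*There is a set $G$, with $\mu(G)\to1$ as $T\to\infty$ uniformly in the times and resolutions, for which the following holds. Let $X\in G$, let $X'\in\xi(X)$ have the same readings as $X$, and put $v_t=F^tX'-F^tX$. Then there are disjoint sets $B_j\subset\{1,\dots,m-1\}$ such that:*

*(a) $|v_{t'}|\le|v_t|\,e^{\lambda_1(t'-t)+\omega T}$ for $-AT\le t\le t'\le0$;*

*(b) if $i\in B_j$, then $|v_{t'}|\le|v_t|\,e^{\lambda_{i+1}(t'-t)+\omega T}$ for $-AT\le t\le t'\le t_j$;*

*(c) for each $j$, either $|v_{t_j}|\le\delta_je^{\omega T}$ or $B_j$ has at least $q_j$ elements.*

*Proof.* We may assume $X'\ne X$. Put $\theta=\frac12\min_{i\le m}(\lambda_i-\lambda_{i+1})$. Choose $\varepsilon_0\in(0,\varepsilon]$ with $\varepsilon_0\log{\rm Lip}(F)<\omega/2$. Then choose $\eta,\kappa>0$ so small that

$$\eta<\min\Big(\frac\theta4,\frac{\nu\lambda_m}8\Big),\qquad \kappa<\min\Big(\frac{\nu\lambda_m\varepsilon_0}8,\frac{\theta\varepsilon}4\Big),\qquad 4\eta A+\frac{2\lambda_1\kappa}\theta<\frac\omega2 .$$

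Put $\sigma=e^{-\kappa T}$ and $t_*=-\lfloor\varepsilon_0T\rfloor$. Throughout, $T$ is large.

Let $G$ be the set of $X$ with $K(X)\le T$ and $\ell(X)\le T$ such that, at each point $F^{t_j}X$, the probe $\phi_j$ of reading $j$ satisfies:

- $|d\phi_j\,u|\le T\|u\|$ for every vector $u$;
- $|d\phi_j\,u|\ge\|u\|/T$ for $u$ in any sum of at most $q_j$ of the lines $E_1,\dots,E_m$.

General position and the invariance of $\mu$ give $\mu(G)\to1$, uniformly.

Write $U(t)=\|v_t\|$. For $t\le t_*$, Taylor's formula, Eq. (6) and (F2) give

$$\|v_{t+1}-DF\,v_t\|\le CT^{2+\nu}e^{(2\eta-\nu\lambda_m/2)|t|}\,U(t)\le\sigma^2U(t).\tag{7}$$

In the same way, the difference between the two values of a probe equals $d\phi_j\,v_{t_j}$ up to an error $\sigma^2U(t_j)$.

*Step 1: each balance occurs once.* For $i\le m$ define

$$P_i(t)=\max_{k\le i}\|v_t^k\|,\qquad Q_i(t)=\max_{k>i}\|v_t^k\|,\qquad \varrho_i=Q_i/P_i\in[0,\infty].$$

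By Eq. (7), for $t\le t_*$,

$$P_i(t+1)\ge e^{\lambda_i-\eta}P_i(t)-\sigma^2U(t),\qquad Q_i(t+1)\le e^{\lambda_{i+1}+\eta}Q_i(t)+\sigma^2U(t).$$

If $\varrho_i(t)\le1/\sigma$, then $\sigma^2U\le\sigma P_i$ and also $\sigma^2U\le\sigma P_i\max(\sigma,\varrho_i)$. It follows that

$$\varrho_i(t+1)\le e^{-\theta}\max(\sigma,\varrho_i(t)).$$

So once $\varrho_i\le1/\sigma$, it falls below $\sigma$ within $W=\lfloor2\kappa T/\theta\rfloor+1$ steps and stays there until $t_*$. Equivalently, for $t\le t_*$,

$$\varrho_i(t)\ge\sigma\quad\Longrightarrow\quad\varrho_i(t')>1/\sigma\ \text{ for all }t'\le t-W.\tag{8}$$

Let $B_j$ be the set of $i\le m-1$ with $\sigma\le\varrho_i(t_j)\le1/\sigma$. Since $W<\varepsilon T$, Eq. (8) shows that these sets are disjoint.

*Step 2: growth.* By Eq. (7), $U(t+1)\le e^{\lambda_1+2\eta}U(t)$ for all $t\le t_*$. If $\varrho_i(t)>1/\sigma$, then $P_i<\sigma U$, and the bound improves to

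$$U(t+1)\le e^{\lambda_{i+1}+2\eta}U(t).\tag{9}$$

For $i\in B_j$, Eq. (8) makes Eq. (9) valid for all $t\le t_j-W$.

On $[-AT,0]$, each change between the two norms costs at most a factor $Te^{\eta AT}$. The steps from $t_*$ to $0$ cost at most $e^{\omega T/2}$. With our choice of constants, this proves (a) and (b).

Moreover, $\varrho_m(t)<\sigma$ for all $t\le t_*$. Otherwise Eqs. (8) and (9), with $\lambda_{m+1}=0$, would give $|v_{t'}|\ge c\,e^{-3\eta|t'|}$ as $t'\to-\infty$, for some $c>0$. This contradicts Eq. (6).

*Step 3: readings.* At time $t_j$, let $S=\{k:\|v^k\|\ge\sigma U\}$. Since $\varrho_m<\sigma$, the index $m+1$ is not in $S$.

If $S$ has at most $q_j$ elements, split $v$ into its components in $S$ and the rest. Equality of the readings gives

$$\sqrt2\,\delta_j\ge\big(1/T-T\sigma-\sigma^2\big)\,U(t_j).$$

Hence $U(t_j)\le2T\delta_j$, and so $|v_{t_j}|\le\delta_je^{\omega T}$.

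If $S$ has more than $q_j$ elements, every $i$ with $\min S\le i<\max S$ has $P_i\ge\sigma U$ and $Q_i\ge\sigma U$. Each such $i$ belongs to $B_j$, and there are at least $q_j$ of them. This proves (c). ∎

We use the lemma in the following form. Suppose that $m$ of the readings, at times $t_1>\dots>t_m$, are spaced by $\Delta$, and that each has $q$ components and resolution $\delta$. Let $p=0$, or let $p=1$ if some later reading has a nonempty set $B$. Then

$$|v_{t_1}|\le\delta\exp\big[(\lambda_{q+p+1}+\lambda_{2q+p+1}+\cdots)\Delta+m\omega T\big].\tag{10}$$

To see this, note that $m$ disjoint nonempty sets do not fit in $\{1,\dots,m-1\}$. By (c), there is a smallest $k$ with $|v_{t_k}|\le\delta e^{\omega T}$. For $j<k$, the readings at times $\ge t_j$ hold at least $jq+p$ distinct indices, so one of these indices is at least $jq+p$. By (b), the separation grows from $t_{j+1}$ to $t_j$ by at most $e^{\lambda_{jq+p+1}\Delta+\omega T}$. Multiplying these factors gives Eq. (10).

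### 3.3 Entropy of the records

We shall also use *refinement*. Dividing each cell of the quantizer into $M$ equal cells raises the entropy by at most $\log M$ for each scalar reading. The next two propositions do not require (A2).

**Proposition 1.** *Assume (A1). Let scalar probes in general position, taken cyclically from a fixed list, be read once every $\Delta$ time units. If $\Delta\to\infty$ and $\log(1/\delta)/\Delta\to b'$, then*

$$\liminf\mathcal H\ge h-(\Lambda-b')^+ .$$

*Proof.* Suppose first that $b'>\Lambda$. Take any time at least $\varepsilon\Delta$ after the last reading, and shift it to $0$. Apply Lemma 2, with $T=\Delta$, to the last $m$ readings. Equation (10) with $q=1$, $p=0$, followed by (a), gives

$$|v_0|\le\delta\,e^{\Lambda\Delta+(m+1)\omega\Delta}.$$

For small $\omega$ this tends to zero. So, for any $\zeta$, all these times are $\zeta$-located when $\Delta$ is large. Lemma 1, with $\varepsilon\to0$, gives $\liminf\mathcal H\ge h$.

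If $b'\le\Lambda$, refine the quantizer to a rate $b''>\Lambda$. This adds at most $b''-b'+o(1)$ to $\mathcal H$. Now let $b''$ decrease to $\Lambda$. ∎

**Proposition 2.** *Assume (A1) and (A3). With simultaneous sampling, in the limit of Theorem 1,*

$$\liminf\mathcal H_{\phi\psi}\ge h-(\Lambda_o-b)^+-(\Lambda_e-b)^+ .$$

*Proof.* For $b>\Lambda_o$, repeat the previous argument with $q=2$. Equation (10) and (a) now give $|v_0|\le\delta e^{\Lambda_oT+(m+1)\omega T}$.

Next let $\Lambda_e<b<\Lambda_o$. Choose an integer $n$ such that

$$c=(\Lambda_o-b)/n<b-\Lambda_e .$$

Before each reading of the pair, add $n$ auxiliary readings of $\phi$ with resolution $e^{-cT}$. Place them $\lfloor kcT/\lambda_1\rfloor$ time units ahead of it, for $k=1,\dots,n$. They fit within one period, because $nc<\Lambda_o-\Lambda_e\le\lambda_1$. They add at most $nc+o(1)=\Lambda_o-b+o(1)$ to the entropy per unit time. It therefore suffices to show that the enlarged record has $\liminf\mathcal H\ge h$.

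Take a time at distance at least $\varepsilon T$ from all readings, and shift it to $0$. Apply Lemma 2 to the last $m$ readings of the pair, at $t_1>\dots>t_m$, together with the latest reading if that one is auxiliary. There are two cases.

*The latest reading is the one at $t_1$.* Then $|t_1|\le T-(\Lambda_o-b)T/\lambda_1-\varepsilon T+1$. Equation (10) with $p=0$ gives $|v_{t_1}|\le\delta e^{(\Lambda_o-\lambda_1+m\omega)T}$.

*The latest reading is auxiliary, at time $t_0$.* Then $|t_0|\le cT/\lambda_1-\varepsilon T+1$. If $B_0$ is empty, (c) gives $|v_{t_0}|\le e^{(-c+\omega)T}$. If $B_0$ is not empty, (b) bounds the growth rate between $t_1$ and $t_0$ by $\lambda_2$, and Eq. (10) applies with $p=1$. Hence

$$|v_{t_0}|\le\delta\,e^{(\Lambda_e+(m+1)\omega)T}\le e^{(-c+(m+1)\omega)T}.$$

In both cases, (a) yields

$$|v_0|\le\exp\big[(-\lambda_1\varepsilon+(m+2)\omega+o(1))\,T\big],$$

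which tends to zero if $\omega$ is small enough. The excluded times form a fraction $O(\varepsilon)$ of the period, so Lemma 1 applies as before.

The remaining values of $b$ follow by refining both quantizers. For $b=\Lambda_o$, refine to a rate slightly above $\Lambda_o$. For $b\le\Lambda_e$, refine to $b''$ slightly above $\Lambda_e$, which gives

$$\liminf\mathcal H_{\phi\psi}\ge h-(\Lambda_o-b'')-2(b''-b).$$

Letting $b''$ decrease to $\Lambda_e$ completes the proof. ∎

*Proof of Theorem 1.* No record has entropy per unit time above $h$, and a scalar reading takes $O(1/\delta)$ values. Therefore

$$\limsup\mathcal H_\phi\le\min(b,h),\qquad\limsup\mathcal H_{\phi\psi}\le\min(2b,h),\tag{11}$$

and $\mathcal H_\psi$ obeys the same bound as $\mathcal H_\phi$.

By (A2), the lower bound in Proposition 1 equals $\min(b',h)$. Taking $\Delta=T$ and $b'=b$ proves (i). The alternate record has $\Delta=T/2$ and $b'=2b$, so $\mathcal H_{\phi\psi}\to\min(2b,h)$. Equation (4) then gives (ii).

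By (A2), the lower bound in Proposition 2 equals $\min(b,\Lambda_o)+\min(b,\Lambda_e)$. This is $\min(2b,h)$ outside the window and $b+\Lambda_e$ inside it. Together with (i) and Eq. (11), it gives (iii). ∎

If (A2) is dropped, Propositions 1 and 2 and Eq. (11) still give $I\to h$ for $b\ge\Lambda$. For alternate sampling and any $b$, they place every limit point of $I$ within $2(\Lambda-h)$ of $\Phi(b)$.

### 3.4 An example

Let $F$ be the product of two hyperbolic automorphisms of the two-torus, with positive exponents $\lambda_1>\lambda_2$, and let $\mu$ be Lebesgue measure. The factors play the roles of the parallel and transversal modes of a coupled pair. Let $u_1$ and $u_2$ be the cosine of one angular coordinate in each factor, and take

$$\phi=u_1+u_2,\qquad\psi=u_1-u_2 .$$

Assumptions (A1)–(A3) hold. Thus Eq. (1) is violated in this system for every $b>\lambda_1$.

Simultaneous readings of $(\phi,\psi)$ and of $(u_1,u_2)$ determine each other up to a bounded number of choices. The records of $u_1$ and $u_2$ are independent. Applying Theorem 1(i) to each factor gives

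$$\mathcal H_{\phi\psi}\to\min(b,\lambda_1)+\min(b,\lambda_2).$$

Hence $I\to b-\lambda_2>\Phi(b)$ throughout the window $\lambda_2<b<\lambda_1$. The upper bound in Eq. (5) is therefore attained.

The example also shows that successive samples cannot be treated as independent. The pair $(\phi,\psi)$ has a density, so the mutual information $I_S$ of one pair of readings is $o(\log(1/\delta))$ [18]. At $b=\lambda_1$, the estimate $I_S/T$ of Ref. [4] tends to zero, whereas the MIR tends to $\lambda_1-\lambda_2$.

## 4 Information versus synchronization

Keep the data rate fixed and compare couplings at which (A1)–(A3) hold. Wherever Eq. (2) applies, the coupling affects the limiting MIR only through $h$.

For $b<h<2b$, each record is already as random as its quantizer allows, and $I\to2b-h$. The MIR then increases exactly when $h$ decreases. In Ref. [3], a fall of $h$ with the coupling is called non-excitability, and it is associated with the rise of information with synchronization. In this range of data rates the two are equivalent.

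For $h<b$, each record carries the whole entropy of the network, and $I\to h$. The same fall of $h$ now reduces the MIR.

The largest possible value, $I\to b$, is reached at $h=b$. If the synchronized state has entropy below $b$, and $h$ passes through $b$ on the way to it, the information exchanged is greatest at that intermediate coupling.

These limits are taken at fixed coupling. They are not uniform near zero coupling, where general position fails.

## 5 Chua's circuits and large networks

Theorem 1 requires a smooth map, whereas the vector field in Eq. (3) has corners. It also requires general position for the voltages that are actually measured. Both requirements can be verified.

**Theorem 2.** *Consider Eq. (3) in either of the following cases.*

*(i) The pair of circuits has the component values used for the simulations in Ref. [3], and $R_C$ lies outside a certain finite set.*

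*(ii) The graph is any connected graph, and the parameters lie outside a certain set of Lebesgue measure zero.*

*Then the time-one map is $C^{1+\nu}$ on bounded sets, for some $\nu>0$. Moreover, let $\mu$ be any compactly supported invariant probability of the flow that is ergodic for this map and satisfies (A1). Then (A3) holds for $\phi=x_i$ and $\psi=x_j$, for all $i\ne j$.*

The proof is in the Appendix. For these circuits, Theorem 1 thus needs only (A1) and (A2). When the pair of Ref. [3] has two positive exponents and the voltages are sampled simultaneously,

$$I\to\begin{cases}0,& b\le\lambda_2,\\ 2b-\lambda_1-\lambda_2,&\lambda_1\le b\le\lambda_1+\lambda_2,\\ \lambda_1+\lambda_2,& b\ge\lambda_1+\lambda_2 .\end{cases}$$

In a large network, the limit $\Phi(b)$ is the same for every pair of nodes, however far apart they are. The topology enters only through $h$. The window in Theorem 1(iii) has width at most $\lambda_1$, whatever the size of the network. The Corollary proves the network bound used in Refs. [5,6] at the data rate $b=\lambda_1$ of Ref. [4]. It can be far from an equality: if $\Lambda_e\ge\lambda_1$, the MIR at that rate tends to zero for every pair of nodes.

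## 6 Conclusions

We have calculated Shannon's MIR between two digitized signals of a chaotic network, in the limit of fine resolution at a fixed data rate. The result, Eq. (2), contains $\lambda_1-\lambda_2$ as one point of a curve. It determines when this difference is an upper bound for a pair of circuits, and when a loss of entropy through synchronization increases the information exchanged.

The result is asymptotic, and we give no rate of convergence. We have not proved that the attractors of Ref. [3] satisfy (A1) and (A2), which remain assumptions. For simultaneous sampling inside the window we obtain the bounds of Eq. (5) rather than a single value. Directed networks, in which a node can be blind to some unstable directions, are not covered.

## 7 Appendix

The planes $x_i=\pm1$ divide the phase space of Eq. (3) into finitely many domains. In each of them, $\dot X=\mathbf AX+\mathbf c$. We require the following in every domain.

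- **(C1)** The eigenvalues of $\mathbf A$ are simple and nonzero, and $-\mathbf A^{-1}\mathbf c$ lies on none of the planes $x_i=\pm1$.
- **(C2)** No eigenvector of $\mathbf A$ has a vanishing component $x_i$.
- **(C3)** For $i\ne j$, eigenvectors with different eigenvalues have different ratios $x_j/x_i$.

Condition (C2) is Hautus' test for observability [19]. We first show that these conditions imply the conclusions of Theorem 2, and then we verify them.

### 7.1 Smoothness

Consider orbits that start in a bounded set, for $0\le t\le1$. If $l$ is an affine function of the state, then $\dot l$ is uniformly Lipschitz in $t$. We claim that, for small $\zeta$,

$$\big|\{t:\ |l|\le\zeta,\ |\dot l|\ge\zeta^{1/4}\}\big|\le C\zeta^{1/2}.\tag{12}$$

Indeed, split $[0,1]$ into $O(\zeta^{-1/4})$ intervals on which $\dot l$ varies by at most $\zeta^{1/4}/2$. On an interval that meets the set, $|\dot l|\ge\zeta^{1/4}/2$. That interval therefore contributes at most $4\zeta^{3/4}$.

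Fix a domain. Put $l_0=x_i\mp1$, and let $l_k$ be the $x_i$ component of $\mathbf A^{k-1}(\mathbf AX+\mathbf c)$, for $1\le k\le d$. While the orbit is in the closed domain, $\dot l_k=l_{k+1}$ for $k<d$.

Apply Eq. (12) to $l_0,\dots,l_{d-1}$ in turn. Outside a set of times of measure $C\zeta^\nu$, where $\nu=2\cdot4^{-d}$, the inequality $|l_0|\le\zeta$ in this domain forces $|l_k|\le\zeta^{4^{-k}}$ for all $k\le d$. By (C2), the functions $l_1,\dots,l_d$ vanish together only at $-\mathbf A^{-1}\mathbf c$. By (C1), $l_0\ne0$ there. So for small $\zeta$ these inequalities cannot all hold in a bounded set. Every orbit therefore spends a time $O(\zeta^\nu)$ within distance $\zeta$ of the planes.

Two orbits that start at distance $\zeta$ thus lie in the same domain, except during a time $O(\zeta^\nu)$. Their difference solves a linear equation with bounded coefficients, which agrees with the variational equation outside those times. Gronwall's inequality shows that the time-one map is differentiable, with remainder $O(\zeta^{1+\nu})$. Comparing the two variational equations in the same way shows that its derivative is $\nu$-Hölder. The same holds for the time-$t$ maps with $|t|\le1$.

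### 7.2 General position

By Sec. 7.1, almost every time along an orbit belongs to an open interval spent inside one domain. On such an interval, the Oseledets lines are transported by $e^{t\mathbf A}$.

For $u\ne0$, the $x_i$ component of $e^{t\mathbf A}u$ is an exponential sum with distinct exponents. By (C2) it has a nonzero coefficient, so its zeros are isolated.

Now take a two-dimensional plane. Order the eigenvalues $s_1,\dots,s_d$ decreasingly by real part, and then by imaginary part. Let $e_1,\dots,e_d$ be the eigenvectors. The complexified plane has a basis

$$u=e_k+\cdots,\qquad u'=e_{k'}+\cdots,\qquad k<k',$$

where the dots denote later eigenvectors. Consider the determinant formed by the $(x_i,x_j)$ components of $e^{t\mathbf A}u$ and $e^{t\mathbf A}u'$. It is an exponential sum. Since the order is compatible with addition, the exponent $s_k+s_{k'}$ arises only from the leading terms. Its coefficient is the corresponding determinant for $e_k$ and $e_{k'}$, which is nonzero by (C2) and (C3). So this sum also has isolated zeros.

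General position therefore fails only on a null set of times along each regular orbit. Since $\mu$ is invariant under the flow, Fubini's theorem gives (A3).

### 7.3 Verification of the conditions

Let $a_i$ be the slope of $f_i$ in the domain considered, and put $\bar s=s/\tau_i$. The admittance of circuit $i$ is

$$Y_i(s)=\frac1{R_i}\Big[\frac{\bar s}{\alpha_i}+1+a_i-\frac{\bar s+\gamma_i}{(\bar s+1)(\bar s+\gamma_i)+\beta_i}\Big]=\frac{N_i(s)}{D_i(s)},$$

where the cubic $N_i$ and the quadratic $D_i$ are coprime. An eigenvector whose eigenvalue $s$ is not a pole satisfies

$$Y_i(s)\,x_i=\sum_jg_{ij}(x_j-x_i).\tag{13}$$

Substituting the component values of Ref. [3] gives the following zeros and poles, to two decimals.

| Circuit | Zeros, inner slope | Zeros, outer slope | Finite poles |
|---|---|---|---|
| 1 | $4.05,\ -1.32\pm2.86\,\mathrm i$ | $-4.64,\ 0.07\pm2.83\,\mathrm i$ | $-0.68\pm3.55\,\mathrm i$ |
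| 2 | $4.11,\ -1.31\pm2.95\,\mathrm i$ | $-4.35,\ 0.05\pm2.84\,\mathrm i$ | $-0.70\pm3.62\,\mathrm i$ |

All these numbers are distinct and nonzero, and $Y_i^{\rm in}(0)<0<Y_i^{\rm out}(0)$.

Condition (C1) is the nonvanishing of finitely many polynomials in the parameters. Given (C1), conditions (C2) and (C3) say that $x_i$ is injective on every invariant complex line, and $(x_i,x_j)$ on every invariant complex plane. By elimination theory, the parameters that violate the conditions form an algebraic set. For each domain and each pair $i,j$, it therefore suffices to find one good choice of parameters. In this choice some conductances may be zero.

*Conditions (C1) and (C2).* Keep only the edges of a spanning tree, each with conductance $g$. In case (i) use the given circuits. In case (ii) use copies of circuit 1, with the $\tau_i$ chosen so that all zeros and finite poles are distinct.

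At $g=0$, the eigenvalues are the zeros of the $Y_i$. The equilibrium of a domain has $x_i=0$ or $|x_i|=1-Y_i^{\rm in}(0)/Y_i^{\rm out}(0)>1$. So (C1) holds for small $g$.

Consider the eigenvector that issues from a zero $s$ of $Y_k$, normalized by $x_k=1$. Solving Eq. (13) to leading order as $g\to0$ gives

$$x_i=(1+o(1))\prod_{w}\frac g{Y_w(s)},\tag{14}$$

where $w$ runs over the path from $k$ to $i$, with $k$ excluded. This proves (C2).

*Condition (C3) in case (ii).* Let $k^*$ be the node nearest to $k$ on the path between $i$ and $j$. By Eq. (14), the leading power of $g$ in $x_j/x_i$ determines $k^*$. So we need only separate two eigenvectors with the same $k^*$, issuing from zeros $s\ne s'$.

One of $i$ and $j$, say $w$, differs from $k^*$. Then $s$ and $s'$ do not depend on circuit $w$. This circuit enters the quotient of the two leading coefficients only through the factor $Y_w(s)/Y_w(s')$ or its inverse. The factor is a nonconstant rational function of $(\alpha_w,a_w)$, since it tends to $s/s'$ as $\alpha_w\to0$ and to $1$ as $a_w\to\infty$. An arbitrarily small change of circuit $w$ therefore separates the two coefficients. Finitely many such changes give (C3) for small $g$.

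*Condition (C3) in case (i).* Here only $g=1/R_C$ may vary. The characteristic polynomial is proportional to

$$N_1N_2+g\,(N_1D_2+N_2D_1).$$

Its two terms are coprime, by the table. Hence each $s$ is an eigenvalue for at most one $g$.

By Eq. (13), $x_2/x_1=1+Y_1/g$ and $x_1/x_2=1+Y_2/g$. Suppose that (C3) failed for infinitely many $g$. Then the curves

$$Y_1(s)=Y_1(s'),\qquad Y_2(s)=Y_2(s')$$

would have infinitely many common points off the diagonal. They would thus share an irreducible component, other than the diagonal, in the product of two Riemann spheres.

Since $Y_1$ is not constant, $s$ is not constant on this component. The component therefore contains a point $(\infty,s')$. This $s'$ is a pole of both $Y_1$ and $Y_2$, so $s'=\infty$ by the table. But $\infty$ is a simple pole of $Y_1$, so near $(\infty,\infty)$ the first curve consists of the diagonal alone. This contradiction completes the proof of Theorem 2. ∎
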